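\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Gb}{\overline G}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\bf\Large Customer sojourn time in the $GI/GI/1$ feedback queue\\ beyond regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sojourn time in a stable $GI/GI/1$ queue with Bernoulli feedback. Its tail asymptotics are known for intermediate regularly varying service times. We find them for a class containing the lognormal tail, all heavy Weibull tails, and nearly exponential tails such as $\exp(-x/\log x)$. The customer may enter an empty or a stationary system, and the inter-arrival times need only a finite mean. Within this class we give a necessary and sufficient condition for the known formula to remain true. We also obtain the tail asymptotics of the busy period, including the case of renewal input and Weibull shape parameter in $[1/2,1)$.
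\end{abstract}

\section{Introduction}

When a customer is served several times, its sojourn time is a sum of dependent waiting periods. The simplest model of this kind is the $GI/GI/1$ feedback queue. Customers arrive in a renewal stream of rate $\lambda$ and are served in first-in first-out order. The service times are i.i.d.\ copies of a variable $\sigma$ with distribution $G$ and mean $b$. After each service, the customer goes to the back of the queue with probability $p\in(0,1)$ and departs with probability $q=1-p$. We assume stability, so that
\[
\rho=\lambda b/q<1,\qquad r=p+\lambda b<1 .
\]

Let $U$ be the sojourn time of a customer who finds the system empty, and $K$ the number of its services. Foss and Miyazawa \cite[Theorem 2.1]{FM} proved that, if $G$ is intermediate regularly varying ($\mathcal{IRV}$), then
\begin{equation}\label{FM}
\P(U>x)\sim\frac{\E U}{b}\,\P\big((1+m_{K-1})\sigma>x\big),\qquad m_\ell=\lambda b\,\frac{1-r^\ell}{1-r},
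\end{equation}
with $K$ and $\sigma$ independent. Their constant is the mean number of services performed during the sojourn, which is $\E U/b$ by Wald's identity. The reason for \eqref{FM} is that a long service of length $y$, followed by $\ell$ more visits of our customer, produces a sojourn time close to $(1+m_\ell)y$. Later work on related models \cite{FM2,FMY} also assumes dominated variation, and we know of no exact asymptotics for $U$ with lognormal or Weibull service times.

Two things change for such tails. First, no bounded value of $\ell$ contributes, so one has to follow a growing number of visits. Second, the fluctuations of the arrivals and of the ordinary services may affect the answer. This second effect is known to begin at the tail $e^{-\sqrt x}$ \cite{AKS,FK}.

More is known about the busy period $B$, which bounds $U$ from above. For renewal input, its asymptotics were found for regularly varying and $\mathcal{IRV}$ tails in \cite{Zw,FM}, and for classes of tails heavier than $e^{-\sqrt x}$ in \cite{BDK,JM}. Denisov and Shneer \cite{DS} treated tails like $\exp(-x^\beta)$ with $1/2\le\beta<1$. Their results give the length of the busy period for Poisson input, and the number of customers served for renewal input. In \cite[Section 1]{FMY} the length of the busy period is listed as unknown for $\beta\in(1/2,1)$.

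We find the exact asymptotics of $U$, of $B$ and of the stationary sojourn time for the class $\W$ defined below. This class is disjoint from $\mathcal{IRV}$. Together the two classes contain every heavy tail with finite mean that can be written with powers, logarithms and exponentials. We also determine exactly when \eqref{FM} holds in $\W$. We do not cover all subexponential distributions, and Proposition \ref{p:counter} shows that our criterion is false without some regularity.

The fluid picture behind \eqref{FM} comes from \cite{FM}. Balancing one big jump against a moderate deviation of the other summands is a classical idea, see \cite{Ro,AKS,FK,DS}. The new step is to read the input backwards from time $x$ under an exponential change of measure. This controls all the visits at once and needs no local limit theorem.

Section \ref{s:main} states the main results. Section \ref{s:busy} states the results on the busy period and the principle of a single big jump. The theorems are proved in Section \ref{s:proofs}. The Appendix contains properties of $\W$ and the proofs of the corollaries and of Proposition \ref{p:counter}.

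All limits are taken as $x\to\infty$ unless stated otherwise. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. An exponent $m$ is an arbitrary fixed positive integer, on which constants may depend. We write $\Gb=1-G$.

\medskip\noindent{\large\it The class of service-time distributions}\smallskip

We say that $G\in\W$ if $\Gb(x)\sim e^{-Q(x)}$, where $Q$ is eventually twice continuously differentiable and $h=Q'$ satisfies
\begin{itemize}
\item[(W1)] $h$ is eventually non-increasing, $h(x)\to0$ and $xh(x)\to\infty$;
\item[(W2)] $xh'(x)=O(h(x))$;
\item[(W3)] $(Q(x)-xh(x))/\log x\to\infty$.
\end{itemize}
Examples are the lognormal distribution and $Q(x)=(\log x)^\beta$ with $\beta>1$, $Q(x)=x^\beta$ with $0<\beta<1$, and $Q(x)=x/\log x$. More generally, if $G$ is heavy-tailed with finite mean and $Q$ is a logarithmico-exponential function in the sense of Hardy \cite{Ha}, then $G$ is regularly varying or belongs to $\W$ (Appendix \ref{a:class}).

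\section{The model and main results}\label{s:main}

\subsection{The feedback queue}

A tagged customer arrives at time $0$. The later arrival times are $A_n=t_1+\dots+t_n$, where the $t_i$ are i.i.d.\ copies of $t>0$ with mean $a=1/\lambda<\infty$. Let $N(u)=\#\{n\ge1:A_n\le u\}$. Service times are positive, and an arrival that coincides with a service completion is handled first.

The tagged customer has service times $\zeta_1,\dots,\zeta_K$, where $\P(K=k)=qp^{k-1}$. We list the services of the later customers in the order in which they are performed. Let $D(n)$ be the total duration of the first $n$ of them, and $I(n)$ the number of these followed by feedback. Cutting the list after each departure gives i.i.d.\ \emph{blocks}. Each block is distributed as the list of services of one customer, whose total duration we denote by $\sigma^H$. The first $n$ blocks are the services needed to clear $n$ customers.

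Let $T_k$ be the end of the $k$th tagged service and $T_0=0$. We call $(T_{k-1},T_k]$ the $k$th \emph{cycle}. Let $c_k$ be the number of untagged services completed by $T_k$. If the system is initially empty, the service order gives
\begin{equation}\label{rec}
c_1=0,\qquad T_k=D(c_k)+\xi_1+\dots+\xi_k,\qquad c_{k+1}=N(T_k)+I(c_k),
\end{equation}
with $\xi_k=\zeta_k1(k\le K)$, and $U=T_K$. We shall also use \eqref{rec} with other $\xi_k\ge0$. Prolonging a service in cycle $k$ has the same effect as increasing $\xi_k$. By induction, each $T_k$ is a non-decreasing function of the partial sums of $(\xi_j)$.

\subsection{The saddle point}

Let $G\in\W$ and let $x$ be large. Put $z=x^{1/4}$, and let $G^\circ$ be the law of $\sigma$ given $\sigma\le z$. Call $\theta$ \emph{admissible} if $0<\theta\le h(z)+1/z$. For such $\theta$ define $\varphi,\psi,\kappa$ by
\[
\varphi(\theta)=\int e^{\theta u}G^\circ(du),\qquad
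\psi(\theta)=\frac{q\varphi(\theta)}{1-p\varphi(\theta)},\qquad
\psi(\theta)\,\E e^{-\kappa(\theta)t}=1 .
\]
For Poisson input, $\kappa=\lambda(\psi-1)$. The tilted parameters of the queue are
\begin{gather*}
p_\theta=1-q_\theta=p\varphi(\theta),\qquad b_\theta=\varphi'(\theta)/\varphi(\theta),\\
1/\lambda_\theta=\psi(\theta)\,\E\,te^{-\kappa(\theta)t},\qquad r_\theta=p_\theta+\lambda_\theta b_\theta .
\end{gather*}
By Lemma \ref{l:par}, they converge to $p,b,\lambda,r$, and the equation $y=x(1-\kappa'(h(y)))$ has a unique root $y_*\sim(1-\rho)x$ in $[z,x]$. Put $s=h(y_*)$, so that $s\to0$ and $xs\to\infty$. Define
\begin{align}
\Psi(x)&=\exp\{-Q(y_*)-s(x-y_*)+x\kappa(s)\},\\
\Theta(x)&=\sum_{\ell\ge0}q\,p_s^{\ell}\,e^{-\gamma_\ell},\qquad \gamma_\ell=\rho(1-\rho)\,xs\,r_s^{\ell}.
\end{align}

\subsection{Main results}

\begin{theorem}\label{t:main}
Let $G\in\W$. If the tagged customer finds the system empty, then
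\[
\P(U>x)\sim\frac{\E U}{b}\,\Psi(x)\,\Theta(x).
\]
\end{theorem}

The factor $\Psi$ is the cost of keeping the server busy until time $x$. The factor $\Theta$ is the cost of keeping the tagged customer in the system. Its main terms have $\gamma_\ell\asymp1$, so the customer returns about $\log(xs)/\log(1/r)$ times after the long service.

To compare Theorem \ref{t:main} with \eqref{FM}, put $\omega(\theta)=\E\min(\theta t,\theta^2t^2)$.

\begin{corollary}\label{c:iff}
Let $G\in\W$. Then \eqref{FM} holds if and only if $x\,\omega(h(x))\to0$. If $\E t^2<\infty$, this condition is $\sqrt x\,h(x)\to0$, and the ratio of the left side of \eqref{FM} to the right side is
\[
\exp\Big\{(1+o(1))\frac{\kappa_2}{2}\,x\,h((1-\rho)x)^2+o(1)\Big\},\qquad
\kappa_2=\lambda(\Var\sigma^H+\rho^2\Var t).
\]
\end{corollary}

For Weibull tails and $\E t^2<\infty$, formula \eqref{FM} is therefore true exactly when $\beta<1/2$. At $\beta=1/2$ it misses the factor $\exp\{\kappa_2/(8(1-\rho))\}$. If instead $\P(t>u)\asymp u^{-d}$ with $1<d<2$, it is true exactly when $\beta<1-1/d$.

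\begin{corollary}\label{c:weib}
Let $\Gb(x)\sim\exp(-x^\beta)$ with $0<\beta<1$, and let $\E\,t\log^+t<\infty$. Put $\alpha=\log p/\log r$ and $\gamma=\rho\beta((1-\rho)x)^\beta$. Then
\[
\frac{\P(U>x)}{\P(B>x)}\sim\frac{\E U}{\E B}\,\gamma^{-\alpha}\,\Pi(\gamma),\qquad
\Pi(\gamma)=q\sum_{\ell\in\mathbb Z}(\gamma r^\ell)^\alpha e^{-\gamma r^\ell}.
\]
\end{corollary}

Here $\Pi$ is positive and periodic in $\log\gamma$. Thus $\P(U>x)/\P(B>x)$ is of order $x^{-\alpha\beta}$, whereas it is bounded away from zero for $\mathcal{IRV}$ tails.

One might hope that Corollary \ref{c:iff} holds in the whole class $\mathcal S^*$ of strong subexponential distributions, that is, whenever $\int_0^x\Gb(y)\Gb(x-y)dy\sim2b\Gb(x)$. It does not.

\begin{proposition}\label{p:counter}
There is $G\in\mathcal S^*$ with finite variance and a non-increasing hazard rate $h(x)=O(x^{-3/5})$ such that, in every stable feedback queue with Poisson input,
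\[
\limsup_{x\to\infty}\frac{\P(U>x)}{\P((1+m_{K-1})\sigma>x)}=\infty .
\]
\end{proposition}

Now let $U^0$ be the sojourn time of a customer who enters the queue in its stationary regime, embedded at arrival epochs.

\begin{theorem}\label{t:stat}
Let $G\in\W$. Then
\[
\P(U^0>x)\sim\frac{\lambda}{q(1-\rho)}\,\frac{\Psi(x)\,\Theta(x)}{s}.
\]
\end{theorem}

\begin{remark}
Theorem 2.2 of \cite{FM} states a stationary formula for $\mathcal{IRV}$ tails. We do not use it, and it needs a correction. For Poisson input and $\Gb(x)\sim x^{-2}$, the residual service time alone gives $\liminf x\P(U^0>x)\ge\lambda/q$. The constant in part (b) of that theorem is asymptotic to $\lambda/(q(1+p))$ as $\lambda\to0$.
\end{remark}

\section{Busy period and the principle of a single big jump}\label{s:busy}

Let $B$ be the busy period started by the tagged customer, and $\tau$ the number of services in it. In this section $p=0$ is allowed, so the standard $GI/GI/1$ queue is included.

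\begin{theorem}\label{t:busy}
If $G\in\W$ and $0\le p<1$, then $\P(B>x)\sim\E\tau\,\Psi(x)$, where $\E\tau=\E B/b$.
\end{theorem}

Switching off the arrivals after time $x$ does not change the events $\{U>x\}$ and $\{B>x\}$, and we do so from now on. Let $M$ be the number of services in the first $N(x)$ blocks. There are then $M+K$ services in all, and this number does not depend on their durations. Let $S$ be their total duration and $Y=x-S$. Note that $U\le B\le S$.

Call a service \emph{long} if it exceeds $z$. The \emph{short system}, with probability $\P^\circ$, is the queue with $G$ replaced by $G^\circ$. In this system let $\mathcal J_U$ and $\mathcal J_B$ be the sets of services performed during the sojourn and during the busy period. For $X=U$ or $B$, let $X^{j,y}$ be the value of $X$ when the duration of service $j$ is replaced by $y$.

\begin{theorem}\label{t:psbj}
Let $G\in\W$. For $X=U$ or $B$ and every $m$,
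\begin{equation}\label{psbj}
\P(X>x)=(1+o(1))\,\E^\circ\sum_{j\in\mathcal J_X}\int_{(z,\infty)}1(X^{j,y}>x)\,G(dy)+O(x^{-m}\Psi(x)).
\end{equation}
The same holds if the events on both sides are restricted by requiring the first service time to exceed a fixed $u_0$.
\end{theorem}

Since $X^{j,y}\le S+y$, each integral in \eqref{psbj} is at most $\Gb(Y\vee z)$.

\section{Proofs of the theorems}\label{s:proofs}

\subsection{Exponential change of measure}

Estimates involving $\theta$ are uniform over admissible $\theta$. Let $G_\theta(du)=e^{\theta u}G^\circ(du)/\varphi(\theta)$, and let $\tilde t$ have the law $\psi(\theta)e^{-\kappa(\theta)u}\P(t\in du)$. Their means are $b_\theta$ and $1/\lambda_\theta$. For $y\in[z,x]$ put
\[
F(y)=-Q(y)-h(y)(x-y)+x\kappa(h(y)),\qquad J(y)=x-y-x\kappa'(h(y)).
\]

\begin{lemma}\label{l:par}
(a) The laws $G_\theta$ and $\mathcal L(\tilde t)$ converge to $G$ and $\mathcal L(t)$ in total variation and in mean. Every moment of $G_\theta$ is bounded, and $\E\tilde t^{\,m}=o(\theta^{1-m})$ for $m\ge2$. Further,
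\[
\kappa(\theta)\sim\rho\theta,\qquad\kappa'(\theta)=\lambda_\theta b_\theta/q_\theta\to\rho,\qquad\kappa''(\theta)=o(1/\theta).
\]
(b) The function $J$ has a unique zero $y_*\sim(1-\rho)x$, and $J'=-1+o(1)$ on $[y_*/2,x]$. Moreover,
\begin{equation}\label{logPsi}
\log\Psi=F(y_*)=\max_{[z,x]}F=-Q(y_*)+o(xs).
\end{equation}
\end{lemma}

\begin{proof}
For large $n\le z$ we have $\theta n\le nh(n)+1$. So (W3) gives $e^{\theta(n+1)}\Gb(n)\le Cn^{-m}$. This proves the statements about $G_\theta$, and shows that $\psi\to1$ and $\kappa\to0$. Dominated convergence gives the convergence of $\tilde t$, and also $\E[t(\kappa t)^{m-1}e^{-\kappa t}]\to0$. Differentiating the equation for $\kappa$ gives the formula for $\kappa'$, whence $\kappa\sim\rho\theta$. A second differentiation gives $\kappa''=\lambda_\theta\{(\log\psi)''+(\kappa')^2\Var\tilde t\,\}=o(1/\theta)$.

By (a), $J(y)=(1-\rho+o(1))x-y$. For $y\asymp x$, condition (W2) gives $J'(y)=-1-x\kappa''(h(y))h'(y)=-1+o(1)$. So the zero is unique, and $F'=-h'J$ shows that it maximises $F$. Finally, $F(y_*)=-Q(y_*)-x(s\kappa'(s)-\kappa(s))$.
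\end{proof}

Put $Z_\theta=\E^\circ e^{\theta S}$ and $d\P_\theta=Z_\theta^{-1}e^{\theta S}d\P^\circ$. Under $\P_\theta$, the law of the arrivals in $[0,x]$ is weighted by $\psi(\theta)^{N(x)}$. Given these arrivals, the $N(x)$ blocks and the tagged list are i.i.d., with feedback probability $p_\theta$ and service-time law $G_\theta$. In particular the tagged list is independent of everything else. Let $\nu_k$ be the number of services in cycle $k$, so that $\nu_k\le1+c_k$. Let $\nu=\nu_1+\dots+\nu_K\le\tau$.

\begin{lemma}\label{l:tilt}
(a) $Z_\theta\sim e^{x\kappa(\theta)}$.

(b) Under $\P_\theta(\,\cdot\mid K=n)$ with $n\ge k$, the $m$th moments of $T_k$ and $c_k$ are at most $Ck^m$. Under $\P_\theta$, every moment of $B$ and $\tau$ is bounded.

(c) $\E_\theta\tau\to\E\tau$. For fixed $k$, $\E_\theta(\nu_k\mid K=n)\to\E(\nu_k\mid K\ge k)$ uniformly in $n\ge k$. The limits refer to the original queue.
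\end{lemma}

\begin{proof}
Let $\tilde A_n$ be the partial sums of i.i.d.\ copies $\tilde t_i$ of $\tilde t$, and let $g(u)=\psi e^{-\kappa u}\P(t>u)$. Summing over the values of $N(x)$ gives
\begin{equation}\label{ren}
Z_\theta e^{-x\kappa}\,\E_\theta f(t_1,\dots,t_{N(x)})=\E\sum_{n\ge0:\,\tilde A_n\le x}f(\tilde t_1,\dots,\tilde t_n)\,g(x-\tilde A_n).
\end{equation}
If $g(u)$ is replaced by $\P(\tilde t>u)$, the right side becomes the expectation of $f$ for the renewal process $(\tilde A_n)$. We have
\[
0\le g(u)-\P(\tilde t>u)\le\psi\,\E[1-e^{-\kappa t};\,t>u].
\]
The number of points $\tilde A_n$ in a unit interval has moments bounded uniformly in $\theta$ and in the interval. So, for $|f|\le1$, the replacement changes \eqref{ren} by at most $C\E[(1+t)(1-e^{-\kappa t})]\to0$. This proves (a). It also shows that any fixed number of the driving variables converge under $\P_\theta$, in total variation, to those of the original queue.

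We record two more consequences of \eqref{ren}. The first is
\begin{equation}\label{age}
\P_\theta(x-A_{N(x)}>u)\le Ce^{-\kappa u}\,\E[1+t;\,t>u-1].
\end{equation}
Next, $\sum_{\tilde A_n\le x}g(x-\tilde A_n)$ has a bounded second moment, by Minkowski's inequality and $\E t<\infty$. The Cauchy--Schwarz inequality then gives the following.
\begin{itemize}
\item[(T)] Suppose that the sums $\tilde A_n$, $n\ge1$, violate some prescribed bounds with probability $\pi$. Then the partial sums of $t_1,\dots,t_{N(x)}$ violate these bounds with $\P_\theta$-probability at most $C\sqrt\pi$. The same holds for $t_{N(x)},\dots,t_1$, since $\tilde A_n$ is symmetric in its summands.
\end{itemize}

Fix $b/q<b'<a'<a$. Let $L\ge1$ be the least number such that, for all $n\le N(x)$, we have $A_n\ge a'n-L$, and the first $n$ blocks contain at most $2n/q+L$ services and last at most $b'n+L$. Every moment of $L$ under $\P_\theta$ is bounded. For the blocks this follows from Rosenthal's inequality and a union bound over $n$. For the arrivals it follows from (T), since the walk $a'n-\tilde A_n$ has negative drift and increments at most $a'$. With $n=N(T_k)$ we have
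\[
a'n-L\le T_k\le\zeta_1+\dots+\zeta_k+b'n+L .
\]
Hence $n$, $T_k$ and $c_k$ are at most $C(L+\zeta_1+\dots+\zeta_k)$. In the same way, $B$ and $\tau$ are at most $C(L+K+\zeta_1+\dots+\zeta_K)$. This proves (b).

In the original queue, $\tau$ and $\nu_k$ are almost surely determined by finitely many driving variables. So (c) follows from the convergence in total variation and from (b).
\end{proof}

Put $w=x(xs)^{-1/4}$. For a function $f\ge0$ of the short system, put $\|f\|=\sup_\theta\E_\theta f$.

\begin{lemma}\label{l:lap}
(a) $\E^\circ[f\,\Gb(Y\vee z)]\le Cx\Psi\|f\|$.

(b) $\E^\circ[f\,\Gb(Y\vee z);\,|Y-y_*|>w]\le C\Psi e^{-c\sqrt{xs}}\|f\|$. Also $\P^\circ(S>x)\le C\Psi e^{-cx^{3/4}}$.

(c) Uniformly in $f$,
\[
\E^\circ[f\,\Gb(Y);\,|Y-y_*|\le w]=(1+o(1))\,\Psi\,\E_s[f\Lambda],
\]
where $\Lambda\ge0$ satisfies $\E_s(|\Lambda-1|^m\mid K=n)\to0$ uniformly in $n\le x^{1/8}$.
\end{lemma}

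\begin{proof}
For $y\in[z,x]$ and $d=O(1/\theta)$, Markov's inequality and Lemma \ref{l:tilt}(a) give
\begin{equation}\label{cher}
\Gb(y)\,\E^\circ[f;\,Y<y+d]\le C\|f\|\exp\{-Q(y)-\theta(x-y)+x\kappa(\theta)\}.
\end{equation}
Split the range of $Y\vee z$ into unit intervals $[y,y+1)$ and take $\theta=h(y)$. The exponent is $F(y)\le\log\Psi$, which proves (a).

For $y\le y_*/2$ take $\theta=h(y)+1/z$ instead. As $\kappa'\to\rho$, the exponent is at most $F(y)-cx/z$. So these intervals contribute at most $C\Psi e^{-cx^{3/4}}\|f\|$. Since $\Gb(z)\ge e^{-z}$, this also proves the bound on $\P^\circ(S>x)$.

Cover the remaining part of $\{|Y-y_*|>w\}$ by $O(xs)$ intervals $[y,y+1/s)$ with $y\in[y_*/2,x]$ and $|y-y_*|\ge w/2$. Put $\delta_1=sw/x$, so that $\delta_1=o(s)$ and $\delta_1\le1/z$. Take $\theta=h(y)+\delta_1\operatorname{sgn}(y_*-y)$. By Lemma \ref{l:par}, the exponent in \eqref{cher} is
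\[
F(y)-\delta_1|J(y)|+o(x\delta_1^2/s)\le\log\Psi-\delta_1w/5=\log\Psi-\sqrt{xs}/5 .
\]
This proves (b).

The identity in (c) follows from Lemma \ref{l:tilt}(a), with
\[
\Lambda=e^{R}\,1(|Y-y_*|\le w),\qquad R=Q(y_*)-Q(Y)+s(Y-y_*).
\]
By (W1) and (W2), $0\le R\le Cs(Y-y_*)^2/x$ when $|Y-y_*|\le w$. Let $|\delta|\le\min(1/z,s/2)$ and $n\le x^{1/8}$. Then $(\varphi(s+\delta)/\varphi(s))^n\to1$, so
\[
\E_s(e^{\delta S}\mid K=n)\sim e^{x(\kappa(s+\delta)-\kappa(s))}=e^{\delta x\kappa'(s)+o(x\delta^2/s)}.
\]
Note that $S-x\kappa'(s)=y_*-Y$. Fix any $L_0>0$, and for $0<u\le w$ take $\delta=\pm2L_0su/x$, which is allowed for large $x$. We get
\[
\P_s(|Y-y_*|>u\mid K=n)\le3e^{-L_0su^2/x},\qquad0<u\le w .
\]
As $L_0$ is arbitrary, $\Lambda\to1$ in probability and every moment of $\Lambda$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{t:psbj}}

Since $\E e^{c(M+K)}\le e^{Cx}$ for small $c$, we have $\E[M+K;\,M+K>x^2]\le e^{-cx^2}$. By \eqref{logPsi}, $\Psi=e^{-o(x)}$. So we may assume $M+K\le x^2$ on both sides of \eqref{psbj}. The event that $X>x$ and no service is long has probability at most $\P^\circ(S>x)$, which is negligible by Lemma \ref{l:lap}(b).

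Suppose that exactly $n\ge2$ services are long. There are at most $x^{2n}$ choices of their positions. Adding fresh short times at these positions only increases the total duration. So Lemma \ref{l:many} bounds the probability that this case occurs with $X>x$ by $x^{2n}\epsilon_z^{\,n-1}\E^\circ\Gb(Y\vee z)$, where $\epsilon_z$ decays faster than any power of $x$. By Lemma \ref{l:lap}(a), the sum over $n\ge2$ is $O(x^{-m}\Psi)$.

The case of exactly one long service contributes
\[
\E^\circ\Big[G(z)^{M+K-1}\sum_j\int_{(z,\infty)}1(X^{j,y}>x)\,G(dy);\ M+K\le x^2\Big],
\]
where the sum is over all $M+K$ services. Here $G(z)^{x^2}\to1$. If $j\notin\mathcal J_X$, then $X^{j,y}=X\le S$, so these terms total at most $x^2\P^\circ(S>x)$. This proves \eqref{psbj}. A restriction on the first service time affects none of these steps.\qed

\subsection{Proof of Theorem \ref{t:busy}}

We now read the input backwards. For $0\le n\le M$, let $D^-(n)$ be the duration of the last $n$ of the $M$ untagged services, and $I^-(n)$ the number of them followed by feedback. Let $N^-(u)=N(x)-N(x-u)$. For $\mu,\delta>0$ put
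\[
\Delta(u)=\delta\mu^{1/3}(\mu+u)^{2/3}.
\]
Let $\mathcal R(\mu,\delta)$ be the event that, for all $0\le n\le M$ and $0\le u\le x$,
\[
|D^-(n)-b_sn|\le\Delta(n),\quad|I^-(n)-p_sn|\le\Delta(n),\quad|N^-(u)-\lambda_su|\le\Delta(u).
\]
This event does not involve the tagged list.

\begin{lemma}\label{l:reg}
Fix $\delta,\eta>0$. Then $\P_s(\mathcal R(\mu,\delta)^c)=o(1)\,(s\mu)^{-m}$ uniformly in $\eta/s\le\mu\le x$.
\end{lemma}

\begin{proof}
Let $X_i$ be centred i.i.d.\ variables with $\E X_1^j=o(s^{1-j})$ for $j=2,2m$. Fix $\delta'>0$. For $n\ge\mu$, the inequalities of Doob and Rosenthal give
\[
\P\Big(\max_{i\le n}|X_1+\dots+X_i|>\delta'\mu^{1/3}n^{2/3}\Big)\le\frac{o(1)(n/s)^m}{\mu^{2m/3}n^{4m/3}}=o(1)(s\mu)^{-m}(\mu/n)^{m/3}.
\]
Sum over $n=2^j\mu$, $j\ge0$. For any fixed $c>0$, all partial sums then satisfy $|X_1+\dots+X_i|\le c\Delta(i)$, outside an event of probability $o(1)(s\mu)^{-m}$.

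Given the arrivals, the reversed service times form an initial segment of an i.i.d.\ sequence. So do the reversed feedback indicators after the first one, which is $0$. This gives the first two bounds, since $\mu\to\infty$.

By Lemma \ref{l:par}(a) and (T), the estimate also applies to the reversed inter-arrival times. Combining it with \eqref{age}, we get
\[
|x-A_{N(x)-i}-i/\lambda_s|\le c\Delta(i),\qquad0\le i\le N(x),
\]
outside an event of probability $o(1)(s\mu)^{-m}$. Here $A_0=0$. For $i=N^-(u)$ this gives $(i-1)/\lambda_s-c\Delta(i)\le u\le i/\lambda_s+c\Delta(i)$. The third bound follows if $c$ is small.
\end{proof}

We turn to the theorem. By Lemma \ref{l:tilt}(b), $\|\tau\|\le C$ and $\|\tau1(K>x^{1/8})\|\le Ce^{-cx^{1/8}}$. So Theorem \ref{t:psbj} and Lemmas \ref{l:tilt} and \ref{l:lap} give
\[
\P(B>x)\le(1+o(1))\,\Psi\,\E_s[\tau\Lambda;\,K\le x^{1/8}]+o(\Psi)\sim\E\tau\,\Psi .
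\]

For the lower bound, fix a small $\delta$. Work on the event that $\mathcal R(1/s,\delta)$ holds, $|Y-y_*|\le w$, $K\le x^{1/8}$, and the short busy period is at most $\delta/s$. Its $\P_s$-probability tends to $1$. If the last $N^-(u)$ blocks contain $n$ services, then $n-I^-(n)=N^-(u)$. So their duration is at most $\kappa'(s)u+C\Delta(u)\le u+C\delta/s$.

Replace a service $j\in\mathcal J_B$ by $y>Y+(C+1)\delta/s$. At any time $u'\le x$ after this service starts, the work brought so far is at least
\[
S+y-\delta/s-(x-u')-C\delta/s>u'.
\]
Hence $B^{j,y}>x$. By \eqref{gumbel}, the integral in \eqref{psbj} is at least $(1+o(1))e^{-(C+1)\delta}\Gb(Y)$. Apply Lemma \ref{l:lap}(c) and let $\delta\downarrow0$. Finally, $\E B=b\,\E\tau$ by Wald's identity.\qed

\subsection{Proof of Theorem \ref{t:main}}

The key step is a deterministic statement about \eqref{rec}. Let $(\xi_j)$ be non-negative and summable, and put
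\[
\bar\xi_j=\sum_{i>j}\xi_i,\qquad v=D(M)+\bar\xi_0-x .
\]

\begin{lemma}\label{l:det}
For each $\eps\in(0,1)$ there is $\delta>0$ such that the following holds for all large $x$. Let $k\ge1$, $\ell\ge0$ and $\mu=xr_s^\ell$. Suppose that $\mathcal R(\mu,\delta)$ holds, that $c_k\le\delta x$, and that $\bar\xi_{k+i}\le\Delta(xr_s^i)$ for $0\le i\le\ell$.
\begin{itemize}
\item[(a)] If $v\le(1-\eps)\gamma_\ell/s$, then $T_{k+\ell}\le x$.
\item[(b)] If $v=(1+\eps)\gamma_\ell/s$ and $r_s^\ell\le\delta$, then $T_{k+\ell}>x$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses do not involve $\xi_k$. Increasing it, we may assume equality in (a). We omit the subscript $s$ from $b,p,q,\lambda,r$. The constants below do not depend on $\delta\le1$.

Put $n_j=M-c_j\in[0,M]$. From \eqref{rec} and $M=N(x)+I(M)$ we obtain
\begin{equation}\label{back}
x-T_j=D^-(n_j)+\bar\xi_j-v,\qquad n_{j+1}=I^-(n_j)+N^-(x-T_j),
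\end{equation}
the second identity being valid when $T_j\le x$. Since $M-I^-(M)=N^-(x)$, we also have $n_k=\lambda x/q+O(\delta x)$.

Put $\hat n_i=n_{k+i}+\lambda v/(1-r)$. As $0<v\le2x$, there is a constant $C_0$ with $\hat n_0\le C_0x/2$. Suppose that $i<\ell$, $T_{k+i}\le x$ and $\hat n_i\le C_0xr^i$. All the error terms in \eqref{back} are then $O(\Delta(xr^i))$. Using $r=p+\lambda b$, we get
\[
|\hat n_{i+1}-r\hat n_i|\le C\Delta(xr^i)\le C\delta\,xr^i\,r^{(\ell-i)/3}.
\]
The factors $r^{(\ell-i)/3}$ have a bounded sum. So induction gives $|r^{-i}\hat n_i-\hat n_0|\le C\delta x$, and for small $\delta$ this preserves the bound $\hat n_i\le C_0xr^i$.

Insert this in the first identity of \eqref{back}, and use $\lambda b/q=\rho+o(1)$. For $i\le\ell$, as long as $T_k,\dots,T_{k+i-1}\le x$, we obtain
\[
x-T_{k+i}=\rho xr^i-\frac{1-\rho r^i}{1-\rho}\,v+O(\delta xr^i).
\]
Recall that $\gamma_\ell/s=\rho(1-\rho)\mu$. In case (a) the right side is at least $(\eps\rho-C\delta)xr^i>0$, so the induction continues up to $i=\ell$. In case (b), either some $T_{k+i}$ with $i<\ell$ exceeds $x$, or $x-T_{k+\ell}\le(-\eps\rho+C\delta)\mu<0$.
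\end{proof}

We also need some facts about $\Theta$. Put $\alpha_s=\log p_s/\log r_s\to\alpha=\log p/\log r>1$. Then $p_s^\ell=(\gamma_\ell/\gamma_0)^{\alpha_s}$, and $\gamma_0\asymp xs\to\infty$. Hence $\Theta\asymp\gamma_0^{-\alpha_s}$. For $m>\alpha+2$ and $\eta\in(0,1)$, geometric summation gives
\begin{equation}\label{theta}
\sum_\ell p_s^\ell\min(1,\gamma_\ell^{-m})\le C\Theta,\qquad
\sum_{\ell:\,\gamma_\ell\notin[\eta,1/\eta]}p_s^\ell\min(1,\gamma_\ell^{-m})\le C\eta\,\Theta .
\end{equation}

Fix small $\eps,\eta>0$, and take $\delta$ from Lemma \ref{l:det}. With $\mu=xr_s^\ell$, let $\mathcal E_{k,\ell}$ be the event that $\mathcal R(\mu,\delta)$ holds, $c_k\le\delta x$, and
\[
\zeta_{k+i+1}+\dots+\zeta_{k+\ell}\le\tfrac12\Delta(xr_s^i),\qquad0\le i<\ell .
\]
Note that $\Delta(xr_s^i)\ge\delta\mu r_s^{-2(\ell-i)/3}$. So Markov's inequality and Lemmas \ref{l:tilt}(b) and \ref{l:reg} give, uniformly in $k$ and in $\gamma_\ell\ge\eta$,
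\begin{equation}\label{bad}
\P_s(\mathcal E_{k,\ell}^c\mid K=k+\ell)=o(1)\,k^m\gamma_\ell^{-m}.
\end{equation}

\medskip\noindent{\bf Upper bound.}
We use \eqref{psbj}, whose error term is $o(\Psi\Theta)$ for large $m$. By Lemma \ref{l:lap}(a),(b), the events $\{K>x^{1/8}\}$ and $\{|Y-y_*|>w\}$ also contribute $o(\Psi\Theta)$. We discard them.

Let service $j$ lie in cycle $k$ and have duration $\sigma_j^\circ$, and let $K=k+\ell$. Replacing $\sigma^\circ_j$ by $y>z$ adds $y-\sigma_j^\circ$ to $\xi_k$ and gives $v=y-\sigma_j^\circ-Y$. If $\gamma_\ell\ge\eta$ and $\mathcal E_{k,\ell}$ holds, Lemma \ref{l:det}(a) shows that $U^{j,y}>x$ requires $y>Y+(1-\eps)\gamma_\ell/s$. In all other cases we bound the integral by $\Gb(Y)$.

Define $e_\ell$ to be $1$, $e^{-(1-\eps)\gamma_\ell}$ or $Ce^{-c\gamma_\ell}$, according as $\gamma_\ell$ lies below, in, or above $[\eta,1/\eta]$. By \eqref{gumbel} and Lemma \ref{l:lap}(c), $\P(U>x)$ is at most $o(\Psi\Theta)$ plus
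\[
(1+o(1))\Psi\sum_{k+\ell\le x^{1/8}}q_sp_s^{k+\ell-1}\,
\E_s\Big[\nu_k\Lambda\big(e_\ell+1(\gamma_\ell\ge\eta)1_{\mathcal E^c_{k,\ell}}\big)\,\Big|\,K=k+\ell\Big].
\]
By H\"older's inequality, \eqref{bad} and \eqref{theta}, the terms with $\mathcal E_{k,\ell}^c$ total $o(\Psi\Theta)$. Next, $\E_s(\nu_k\Lambda\mid K=k+\ell)$ is at most $Ck$, and it tends to $\E(\nu_k\mid K\ge k)$ uniformly in $\ell$. By Wald's identity,
\[
\sum_{k\ge1}p^{k-1}\E(\nu_k\mid K\ge k)=\E\nu=\E U/b .
\]
By \eqref{theta}, $\sum_\ell q_sp_s^\ell e_\ell\le(1+o(1))(e^{\eps/\eta}+C\eta)\Theta$. Let $\eps\downarrow0$ and then $\eta\downarrow0$. This gives $\limsup\P(U>x)/(\Psi\Theta)\le\E\nu$.

Now require the first service time to exceed $u_0$. This inserts the indicator of $\{\zeta_1>u_0\}$ in all terms of \eqref{psbj} except the one where $j$ is the first service. The same computation gives
\begin{equation}\label{first}
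\limsup\frac{\P(U>x,\ \zeta_1>u_0)}{\Psi\Theta}\le1+\E[\nu;\,\zeta_1>u_0].
\end{equation}

\medskip\noindent{\bf Lower bound.}
Keep only the terms with $k\le k_0$ and $\gamma_\ell\in[\eta,1/\eta]$. For these, $r_s^\ell\to0$ and $\ell=O(\log x)$. Given $K=k+\ell$, the event
\[
\mathcal E_{k,\ell}\cap\{T_k\le\eps/s\}\cap\{|Y-y_*|\le w\}
\]
has $\P_s$-probability tending to $1$. On this event $\sigma_j^\circ\le\eps/s$ for every $j$ in cycle $k$. So Lemma \ref{l:det}(b) and monotonicity give $U^{j,y}>x$ for all $y>Y+((1+\eps)\gamma_\ell+\eps)/s$. By \eqref{psbj}, \eqref{gumbel} and Lemma \ref{l:lap}(c),
\[
\P(U>x)\ge(1+o(1))\Psi\sum_{k\le k_0}p^{k-1}\E(\nu_k\mid K\ge k)\sum_{\gamma_\ell\in[\eta,1/\eta]}qp_s^\ell e^{-(1+\eps)\gamma_\ell-\eps}.
\]
Let $\eps\downarrow0$, $\eta\downarrow0$ and $k_0\to\infty$, using \eqref{theta}.\qed

\subsection{Proof of Theorem \ref{t:stat}}

Let $\chi_j$ be the sum of the $j$th remaining service times of the customers found by the tagged customer. This work is performed in cycle $j$. The sequence $(\chi_j)$ is independent of the tagged list and of the later input, and $U^0=T_K$ in \eqref{rec} with $\xi_j=\zeta_j1(j\le K)+\chi_j$.

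The sum $V=\sum_j\chi_j$ is the stationary waiting time in the standard queue with service times $\sigma^H$. We use three known facts \cite{FKZ}. For $G\in\mathcal S^*$, one has $\P(\sigma^H>y)\sim\Gb(y)/q$. The integrated tail of $\sigma^H$ is then subexponential. Consequently $V$ is subexponential and $\P(V>y)\sim(a-b/q)^{-1}\int_y^\infty\P(\sigma^H>u)du$. With Appendix \ref{a:class}, they give
\begin{equation}\label{V}
\P(V+\sigma>y)\sim\P(V>y)\sim c_V\frac{\Gb(y)}{h(y)},\qquad c_V=\frac{\lambda}{q(1-\rho)},
\end{equation}
as $y\to\infty$, for $\sigma$ independent of $V$.

\medskip\noindent{\bf Upper bound.}
Let $f(u)$ be the probability of $\{U>x\}$ when the first service time is $u$. This function is non-decreasing. Moving all of $V$ into the first cycle increases the partial sums of $(\xi_j)$, so $\P(U^0>x)\le\E f(V+\sigma)$.

Fix $\eps>0$ and a large $u_0$. By \eqref{V}, (W1) and (W2), we have $\P(V+\sigma>y)\le(1+C\eps)c_V\Gb(y)/s$ for $u_0\le y\le(1+\eps)y_*$. Integrating over the level sets of $f$ gives
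\[
\E f(V+\sigma)\le f(u_0)+(1+C\eps)\frac{c_V}{s}\,\P(U>x,\zeta_1>u_0)+\P(V+\sigma>(1+\eps)y_*).
\]
The first term is at most $\P(U>x)/\Gb(u_0)=o(\Psi\Theta/s)$. By \eqref{logPsi}, the last is at most $C\Psi e^{-c\eps xs}/s=o(\Psi\Theta/s)$. Apply \eqref{first}, and let $u_0\to\infty$ and $\eps\downarrow0$.

\medskip\noindent{\bf Lower bound.}
We first show that a large $V$ is concentrated in the first cycle.

\begin{lemma}\label{l:V}
Put $\Gamma=\sum_{j\ge2}r^{-j}\chi_j$. As $y\to\infty$,
\[
\P\big(V>y,\ \Gamma\le\sqrt{y/h(y)}\big)\sim c_V\Gb(y)/h(y).
\]
\end{lemma}

\begin{proof}
By \eqref{V}, only the lower bound is needed. Consider a busy period started at time $0$, with no arrivals switched off. The mean number of its customers is $q\E\tau$. By regeneration \cite{As}, the required probability is $(q\E\tau)^{-1}$ times the mean number of these customers who see the stated event on arrival.

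Fix $j_0$ and $\eps>0$. For $j\le j_0$ and $\eps/h(y)\le i\le1/(\eps h(y))$, consider the following conditions.
\begin{itemize}
\item[(i)] The busy period has a $j$th service, it starts before $ai/2$, and $|A_i-ai|\le\eps ai$.
\item[(ii)] This service lasts longer than $y+(1-\rho+3\eps)ai$.
\end{itemize}
The probability of (i) tends to $\P(\tau\ge j)$, and the duration in (ii) is independent of (i). Since $i=o(y)$, under (i) and (ii) the $j$th service is in progress at $A_i$. In particular these events are disjoint for different $j$.

At time $A_i$ there are between $i-j_0$ and $i$ earlier customers in the system. Their services that have not yet started are independent of (i) and (ii). With conditional probability tending to $1$, these services last at least $(1-\eps)\rho ai$ in total, and then $V>y$. As $p<r$, each customer makes a contribution of bounded mean to $\Gamma$. Since $i=o(\sqrt{y/h(y)})$, the bound on $\Gamma$ also holds with conditional probability tending to $1$.

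The required probability is therefore at least
\[
\frac{1+o(1)}{q\E\tau}\sum_{j\le j_0}\P(\tau\ge j)\sum_i\Gb\big(y+(1-\rho+3\eps)ai\big).
\]
By \eqref{gumbel}, the last sum is a Riemann sum. Its ratio to $\Gb(y)/(a(1-\rho)h(y))$ tends to $1$ as $y\to\infty$ and then $\eps\downarrow0$. Let $j_0\to\infty$.
\end{proof}

Fix $\eps,\eta,\delta$ as in the proof of Theorem \ref{t:main}. Let $K=1+\ell$ with $\gamma_\ell\in[\eta,1/\eta]$. Suppose that the tagged and the later services are all short, that $\mathcal E_{1,\ell}$ holds, and that $|Y-y_*|\le w$. Here $Y$ does not include $V$, so $v=V-Y$.

Put $y=Y+(1+\eps)\gamma_\ell/s\sim y_*$, and suppose that the event of Lemma \ref{l:V} occurs. Then $\Gamma\le C(xs)^{1/2}/s$, whereas $\Delta(xr_s^i)\ge c\,r^i(xs)^{2/3}/s$ with $c$ depending on $\delta$ and $\eta$. Hence, for large $x$,
\[
\sum_{j>1+i}\chi_j\le r^i\Gamma\le\tfrac12\Delta(xr_s^i),\qquad0\le i\le\ell .
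\]
Since $\Gamma<y$, we can decrease $\chi_1$ until $V=y$. Lemma \ref{l:det}(b) with $k=1$ and monotonicity now give $U^0>x$.

On these events $M+K\le Cx$, so requiring short services costs a factor $1+o(1)$. Lemma \ref{l:V}, \eqref{gumbel}, \eqref{bad} and Lemma \ref{l:lap}(c) give
\[
\P(U^0>x)\ge(1+o(1))\frac{c_V}{s}\,\Psi\sum_{\gamma_\ell\in[\eta,1/\eta]}qp_s^\ell e^{-(1+\eps)\gamma_\ell}.
\]
Let $\eps\downarrow0$ and then $\eta\downarrow0$.\qed

\appendix
\section*{Appendix}

\section{Properties of the class $\W$}\label{a:class}

By (W2), $h(y)\asymp h(x)$ when $y\asymp x$, and $h(y)\sim h(x)$ when $y\sim x$. Since $yh(y)\to\infty$, it follows that, as $y\to\infty$,
\begin{equation}\label{gumbel}
\frac{\Gb(y+u/h(y))}{\Gb(y)}\ 
\begin{cases}\to e^{-u}&\text{uniformly for bounded }u\ge0,\\ \le Ce^{-cu}&\text{for }0\le u=O(yh(y)).\end{cases}
\end{equation}
Also $(1/h)'\to0$, so l'H\^opital's rule gives $\int_y^\infty\Gb(u)du\sim\Gb(y)/h(y)$.

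For large $y\le u/2$, concavity of $Q$ gives
\begin{equation}\label{conc}
\Gb(u-y)/\Gb(u)\le Ce^{yh(y)}.
\end{equation}
By (W3), $\Gb(y)e^{yh(y)}=O(y^{-m})$. Dominated convergence then shows that $G\in\mathcal S^*$.

The induction in the next lemma is taken from \cite{DDS}.

\begin{lemma}\label{l:many}
Let $\sigma_i$ be i.i.d.\ with law $G\in\W$. There is $\epsilon_z$, which is $O(z^{-m})$ for every $m$, such that for all real $u$ and $n\ge1$,
\[
\P(\sigma_1+\dots+\sigma_n>u,\ \min_{i\le n}\sigma_i>z)\le\epsilon_z^{\,n-1}\,\Gb(u\vee z).
\]
\end{lemma}

\begin{proof}
For $n=2$ and $u\ge2z$, the probability is at most $2\int_{(z,u/2]}\Gb(u-y)G(dy)+\Gb(u/2)^2$. By \eqref{conc} and (W3), this is at most
\[
C\Gb(u)\Big(\sum_{i\ge z-1}e^{ih(i)-Q(i)}+u^{-m}\Big)=O(z^{-m})\,\Gb(u).
\]
For $u<2z$ the probability equals its value at $2z$. This defines $\epsilon_z$. Conditioning on $\sigma_{n+1}$ and using the case of $n$ summands bounds the probability for $n+1$ summands by $\epsilon_z^{\,n-1}$ times that for two.
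\end{proof}

Finally, let $G$ be heavy-tailed with finite mean, and let $Q$ be logarithmico-exponential. Then $h$, $xh$, $xh'/h$ and $x^2h'$ are eventually monotone \cite{Ha}. The heavy tail forces $h\downarrow0$. If $xh$ has a finite limit, then $G$ is regularly varying. Otherwise (W1) holds. The limit of $xh'/h$ then lies in $[-1,0]$, which gives (W2). Also $x^2h'\to-\infty$, since otherwise $h=O(1/x)$. As $(Q-xh)'=-xh'$, this gives (W3).

\section{Proofs of Corollaries \ref{c:iff} and \ref{c:weib}}

Put $y_0=(1-\rho)x$, $h_0=h(y_0)\sim s$ and $\gamma=\rho y_0h_0\sim\gamma_0$. We have $x/(1+m_\ell)=y_0/(1-\rho r^\ell)$. So \eqref{gumbel} and the estimates \eqref{theta} for the untilted parameters give
\begin{equation}\label{rhs}
\P((1+m_{K-1})\sigma>x)\sim\Gb(y_0)\Theta_0,\qquad\Theta_0=\sum_{\ell\ge0}qp^\ell e^{-\gamma r^\ell}\sim\gamma^{-\alpha}\Pi(\gamma).
\end{equation}

We first compare $\Psi$ with $\Gb(y_0)$. From $F(y_0)\le F(y_*)$ and $Q(y_0)\le Q(y_*)+s(y_0-y_*)$ we get
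\begin{equation}\label{sand}
x(\kappa(h_0)-\rho h_0)\le\log\Psi+Q(y_0)\le x(\kappa(s)-\rho s).
\end{equation}
Let $\theta=s$ or $h_0$, so that $\theta\ge1/x$. Truncation at $z$ changes the mean of $\sigma$ by $O(x^{-m})$. So the equation for $\kappa=\kappa(\theta)$ gives
\[
a(\kappa-\rho\theta)=(\tfrac12\Var\sigma^H+o(1))\,\theta^2+\log\E e^{-\kappa(t-a)} .
\]
The last term is non-negative and equals $\E[e^{-\kappa t}-1+\kappa t]+O(\theta^2)$. This expectation is of order $\omega(\theta)\ge c\theta^2$. Hence $\kappa-\rho\theta\asymp\omega(\theta)\asymp\omega(h(x))$. If $\E t^2<\infty$, then $\omega(\theta)\asymp\theta^2$ and $\kappa-\rho\theta\sim\kappa_2\theta^2/2$.

We next compare $\Theta$ with $\Theta_0$. The definitions of the tilted parameters give
\[
d:=|p_s-p|+|r_s-r|\le C\,\E[t\min(1,st)]=C\omega(s)/s .
\]
Since $\Theta\asymp\gamma_0^{-\alpha_s}$, we always have $\log(\Theta/\Theta_0)=O(1+d\log\gamma)$. If $d\log\gamma\to0$, then $\Theta\sim\Theta_0$. Indeed, by \eqref{theta} only $\ell=O(\log\gamma)$ matter, and for these $p_s^\ell\sim p^\ell$ and $r_s^\ell\sim r^\ell$.

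Now $d\log\gamma=o(x\omega(s))$, because $\log\gamma=o(xs)$. Considering separately subsequences on which $x\omega(s)$ is bounded or tends to infinity, we obtain
\[
\log(\Theta/\Theta_0)=o(x\omega(s))+o(1).
\]
Together with Theorem \ref{t:main}, \eqref{rhs} and \eqref{sand}, this proves Corollary \ref{c:iff}.

In the Weibull case, $\log\gamma\le C\log(1/s)$. Also $\min(1,st)\log(1/s)\le1+\log^+t$. So $d\log\gamma\to0$ by dominated convergence when $\E\,t\log^+t<\infty$. Corollary \ref{c:weib} now follows from Theorems \ref{t:main} and \ref{t:busy} and from \eqref{rhs}.\qed

\section{Proof of Proposition \ref{p:counter}}

Let $\Gb=e^{-Q}$ with $Q(x)=\int_0^xh(u)du$. Take $x_1$ large and $h=1$ on $[0,x_1)$. Recursively, put
\[
x_{n+1}=e^{4Q(x_n)/5},\qquad h=h_n:=x_{n+1}^{-3/5}\ \text{ on }[x_n,x_{n+1}).
\]
Then $Q(x_n)\ge x_n^{2/5}/2$, so $x_nh_n\to0$. The integrals of $y\Gb(y)$ and of $\Gb(y)e^{yh(y)}$ over $[x_n,x_{n+1})$ are $O(x_{n+1}^{-1/20})$ and $O(x_{n+1}^{-1/4})$. Hence the variance is finite, and $G\in\mathcal S^*$ by \eqref{conc}.

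Take $x=x_{n+1}/2$, $c_0=(1-\rho)/4$ and $y_\ell=x/(1+m_\ell)\in[4c_0x,x]$. Condition on $K=2+\ell$ and $\zeta_1=y\in[c_0x,2c_0x]$. Put $d=y_\ell-y+C_1\sqrt x$.

Consider \eqref{rec} with $\xi_1=y$, $\xi_2=d$ and all other $\xi_j=0$. For Poisson input, the branching structure of the cycles \cite[Section 2.2]{FM} gives
\[
\E T_{2+\ell}=(1+m_{\ell+1})y+(1+m_\ell)d\ge x+C_1\sqrt x .
\]
Moreover, $T_{2+\ell}-y-d$ is a compound Poisson variable with rate $\lambda(y+d)$. Its summands are dominated by a busy period, which has a finite second moment. So its variance is $O(x)$ uniformly in $\ell$. For large $C_1$ we therefore have $T_{2+\ell}>x$ with probability at least $3/4$.

Let $i_0=\lfloor\lambda c_0x/2\rfloor$. For $i\le i_0$, run this auxiliary system with the $i$th untagged service time replaced by an independent copy. Let $E_i$ be the event that $N(y)\ge i_0$, the copy is at most $\sqrt x$, the auxiliary system has $T_{2+\ell}>x$, and the original $i$th service time exceeds $d+\sqrt x$. On $E_i$ this service lies in cycle $2$, so $U>x$ by monotonicity. For $i\ne j$,
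\[
\P(E_i)\ge\tfrac12\Gb(d+\sqrt x),\qquad\P(E_i\cap E_j)\le\Gb(d+\sqrt x)^2 .
\]
As $x\Gb(d)\to0$, Bonferroni's inequality gives $\P(\bigcup_iE_i)\ge cx\Gb(d+\sqrt x)$.

The points $y$, $y_\ell$ and $d+\sqrt x$ all lie in $[x_n,x_{n+1})$, and $h_n\sqrt x\to0$. Hence $\Gb(y)\Gb(d+\sqrt x)\sim e^{-Q(x_n)}\Gb(y_\ell)$ uniformly in $y$ and $\ell$. Integrate against $G(dy)=h_n\Gb(y)dy$ and sum over $\ell$. This gives
\[
\P(U>x)\ge c\,x^2h_ne^{-Q(x_n)}\sum_{\ell\ge0}qp^{\ell}\,\Gb(y_\ell)\ge c\,x^{3/20}\,\P((1+m_{K-1})\sigma>x).\qed
\]

\end{document}
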